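\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfz}{\mathbf{0}}
\newcommand{\PA}{\mathrm{PA}(\mathbf{0}')}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cat}{CatSpec}
\DeclareMathOperator{\Iso}{IsoSpec}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title{The Categoricity Spectra of Computable Algebraic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

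\begin{abstract}
We determine all categoricity spectra of computable algebraic fields. A set of Turing degrees is such a spectrum if and only if it contains every degree that is PA over $\bfz'$ and is an effective intersection of upward closures of $\Sigma^0_3$ classes. In particular, every $\Delta^0_2$-categorical structure has the same categoricity spectrum as some algebraic field, and the degrees of categoricity of algebraic fields are exactly the $\Delta^0_2$ degrees. We also show that having a degree of categoricity is a $\Pi^1_1$-complete property of algebraic fields.
\end{abstract}

\maketitle

\section{Introduction}

Fr\"ohlich and Shepherdson \cite{FS56} discovered that two computable fields can be isomorphic without being computably isomorphic. Their example raises the question of what information one needs in order to compute the isomorphisms among the computable copies of a field. The full answer for a given structure is recorded in its categoricity spectrum, a notion from \cite{FKM10} and \cite{M09}.

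\begin{definition}
Let $\A$ and $\B$ be computable structures, with domain $\omega$, in a computable language. The \emph{isomorphism spectrum} $\Iso(\A,\B)$ is the set of Turing degrees that compute an isomorphism from $\A$ onto $\B$. The \emph{categoricity spectrum} of $\A$ is
$$\Cat(\A)=\bigcap\{\Iso(\A,\B):\B\text{ is a computable copy of }\A\}.$$
We call $\A$ \emph{$\bfd$-computably categorical} if $\bfd\in\Cat(\A)$. The cases $\bfd=\bfz$ and $\bfd=\bfz'$ are \emph{computable categoricity} and \emph{$\Delta^0_2$-categoricity}.

The least element of $\Cat(\A)$, if there is one, is the \emph{degree of categoricity} of $\A$. It is \emph{strong} if it is also least in the isomorphism spectrum of some two computable copies of $\A$.
\end{definition}

Arbitrary fields are as complicated in this respect as arbitrary structures, by the coding theorem of Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS18}. In particular, their computable categoricity is $\Pi^1_1$-complete, by \cite{DKLLMT15}. That coding uses infinite transcendence degree, and nothing like it is possible for algebraic fields. An element of an algebraic field has only finitely many possible images, so the isomorphisms between two copies are the paths through a finitely branching tree. Hence the spectrum contains the set $\PA$ of degrees that are PA over $\bfz'$.

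This argument is due to Miller \cite{M09}, who deduced that a single degree $\bfd$ with $\bfd'=\bfz''$ lies in the spectrum of every computable algebraic field. He also built an algebraic field that is not $\Delta^0_2$-categorical, and one with no degree of categoricity. Later work concentrated on whether $\bfz$ lies in the spectrum. Miller and Shlapentokh \cite{MS15} settled this for algebraic fields with splitting algorithms. Hirschfeldt, Kramer, Miller, and Shlapentokh \cite{HKMS15} showed that, for algebraic fields in general, computable categoricity differs from relative computable categoricity and is $\Pi^0_4$-complete.

Here we determine exactly which spectra occur. It turns out that Miller's restriction is the only one that algebraicity imposes: \emph{the categoricity spectrum of a computable structure is the spectrum of an algebraic field if and only if it contains $\PA$.} These spectra can also be described without reference to structures. Each is the set of degrees that compute a path through every tree in some computable sequence of infinite, finitely branching trees, and every such sequence arises. Equivalently, they are the supersets of $\PA$ that are effective intersections of upward closures of $\Sigma^0_3$ classes. Allowing finite transcendence degree gives no further spectra (see Theorem \ref{thm:main}).

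The closest earlier realization theorems concern unrestricted structures. Fokina, Kalimullin, and Miller \cite{FKM10} showed that every d.c.e.\ degree is a strong degree of categoricity, and Csima and Ng \cite{CN22} extended this to every $\Delta^0_2$ degree. Building on Turetsky \cite{T20}, Csima and Rossegger \cite{CR24} realized as a spectrum the set of degrees computing a path through a computable tree, provided that all the paths compute $\bfz''$. Isomorphism spectra of single pairs are studied in \cite{L25}. The recent preprint \cite{P26}, whose full text we have not seen, concerns degrees of categoricity that are not strong, along with the decidable and bi-embeddable variants of the spectrum.

Our classification has consequences in that general setting too, since it describes the spectra of all $\Delta^0_2$-categorical structures (Corollary \ref{cor:delta2}). It shows that the theorem of Csima and Ng holds already for algebraic fields, where it has an exact converse (Corollary \ref{cor:degrees}). The $\Pi^0_4$-completeness theorem of \cite{HKMS15} follows from it in a few lines, together with the analogue for every $\Delta^0_2$ oracle (Theorem \ref{thm:pi4}). Finally, although isomorphism of algebraic fields is only $\Pi^0_2$, the property of having a degree of categoricity is $\Pi^1_1$-complete for them (Theorem \ref{thm:pi11}).

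\section{Background on Trees and Degrees}

For a class $\cP$ of sets or functions, $\Deg\cP$ is the set of degrees that compute a member of $\cP$. The class of paths through a tree $T$ is $[T]$. When we call a computable tree $T\subseteq\omega^{<\omega}$ \emph{finitely branching}, we assume no computable bound on the branching. All $\Sigma^0_3$ classes are lightface subclasses of $2^\omega$, possibly empty.

By definition, $\PA$ consists of the degrees that compute a path through every infinite $\bfz'$-computable subtree of $2^{<\omega}$. It contains $\bfz''$ but not $\bfz'$. We use the following standard facts, which are relativizations of results of Jockusch and Soare \cite{JS72}.

\begin{proposition}\label{prop:JS}
There is a $\bfz'$-computable tree $V_0\subseteq 2^{<\omega}$ with $\Deg[V_0]=\PA$. Some $\bfd\in\PA$ has $\bfd'=\bfz''$. A degree lies below every member of $\PA$ if and only if it lies below $\bfz'$.
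\end{proposition}

The next lemma is also well known; see \cite{JLR91} and \cite{JM69}.

\begin{lemma}\label{lemma:trees}
\begin{enumerate}
\item From a computable finitely branching tree $U$ we can uniformly find a c.e.\ tree $T\subseteq 2^{<\omega}$ with $\Deg[T]=\Deg[U]$. Hence $\PA\subseteq\Deg[U]$ whenever $U$ is infinite.
\item There is a computable finitely branching tree $V$ with $\Deg[V]=\PA$.
\item From a $\Sigma^0_3$ class $\cP$ we can uniformly find a computable tree $U\subseteq\omega^{<\omega}$ with $\Deg[U]=\Deg\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $T$ consist of the initial segments of the strings $0^{\sigma(0)}1\cdots 0^{\sigma(n-1)}1$, where $\sigma\in U$ and $n=|\sigma|$. Since $U$ is finitely branching, each path through $T$ has infinitely many $1$'s and codes a path through $U$.

For (2), fix a computable $\rho$ such that $\tau\in V_0$ if and only if $\forall w\exists s\,\rho(\tau,w,s)$. The nodes of $V$ are the sequences $(\langle\sigma(m),s_m\rangle)_{m<|\sigma|}$, where $\sigma\in2^{<\omega}$ and $s_m$ is least such that
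$$(\forall w\leq m)(\forall\tau\subseteq\sigma{\upharpoonright}(m+1))(\exists s\leq s_m)\ \rho(\tau,w,s).$$
Each node has at most two immediate successors. Erasing the numbers $s_m$ is a degree-preserving bijection from $[V]$ onto $[V_0]$.

For (3), write $\cP=\{X:\exists a\forall m\exists s\,\rho(a,m,X{\upharpoonright}s)\}$ with $\rho$ computable. The nonempty nodes of $U$ are the sequences $(a,\sigma_0,\ldots,\sigma_{n-1})$ in which the $\sigma_m$ are pairwise compatible binary strings, and each $\sigma_m$ is minimal among the strings of length at least $m$ having an initial segment that satisfies $\rho(a,m,\cdot)$. A path through $U$ is Turing equivalent to $\bigcup_m\sigma_m$, and these unions are exactly the members of $\cP$.
\end{proof}

The following is Simpson's Embedding Lemma \cite{S07}, with the tree $V$ in place of a computable binary tree. The proof is his.

\begin{lemma}\label{lemma:embed}
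From a $\Sigma^0_3$ class $\cP$ we can uniformly find an infinite, computable, finitely branching tree $T$ with $\Deg[T]=\PA\cup\Deg\cP$.
\end{lemma}

\begin{proof}
Take $V$ and $U$ from parts (2) and (3) of Lemma \ref{lemma:trees}, and let $*$ be a new symbol. Let $T$ consist of all strings $\tau_0*\tau_1*\cdots*\tau_m$ such that every $\tau_l$ lies in $V$ and $(|\tau_0|,\ldots,|\tau_{m-1}|)\in U$. This tree is computable and finitely branching.

A path through $T$ with infinitely many stars computes a path through $U$, and any other path has a tail in $[V]$. Conversely, $[V]\subseteq[T]$. A path through $U$ also computes a path through $T$, since we can search for a node of $V$ of any given length.
\end{proof}

Finally we recall Miller's upper bound from \cite{M09}, with a proof that covers every characteristic.

\begin{lemma}\label{lemma:miller}
If a computable field $F$ has finite transcendence degree over its prime subfield $Q$, then $\PA\subseteq\Cat(F)$.
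\end{lemma}

\begin{proof}
List $F$ computably as $x_0,x_1,\ldots$, beginning with a transcendence basis $\bar t$. For each $m$, search for $p_m\in\Z[\bar Y,X]$ such that $p_m(\bar t,X)$ is a nonzero polynomial with root $x_m$. Let $h:F\to E$ be an isomorphism onto a computable field.

Consider the tuples $(y_0,\ldots,y_{n-1})$ from $E$ such that $p_m(h(\bar t),y_m)=0$ for all $m<n$, and such that the map $x_m\mapsto y_m$ is injective, agrees with $h$ on $\bar t$ where defined, and preserves all sums and products within its domain. They form an infinite, computable, finitely branching tree. So every degree in $\PA$ computes an embedding $f:F\to E$ agreeing with $h$ on $\bar t$. For each nonzero polynomial over $Q(\bar t)$, the map $h^{-1}\circ f$ permutes its finitely many roots in $F$. Therefore $f$ is onto.
\end{proof}

\section{Fields from Linear Systems}

All the field theory in our construction is contained in this section. We show that algebraic fields can express the problem of solving infinitely many linear equations over $\F_2$, where the left-hand sides are fixed and the right-hand sides vary.

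\begin{definition}
A \emph{linear system} consists of a computable sequence $\lambda_0,\lambda_1,\ldots$ of nonzero linear forms over $\F_2$ in variables $x_0,x_1,\ldots$, together with a c.e.\ set $R$. The forms may repeat. We refer to the indices $k$ as \emph{equations}. Those in $R$ are \emph{retracted}, and the others are \emph{permanent}. For $c\in2^\omega$, let
$$\Sol(c)=\{g\in 2^\omega:\lambda_k(g)=c(k)\text{ for every permanent }k\},$$
where $g$ is viewed as an assignment of values to the variables. The right-hand side $c$ is \emph{admissible} if it is computable and $\Sol(c)\neq\emptyset$.
\end{definition}

Each equation will become a tag on one of two conjugate square roots, in the manner of \cite{M09} and \cite{HKMS15}. Retracting the equation will give the same tag to the other root.

\begin{proposition}\label{prop:field}
From a linear system we can uniformly find a computable algebraic field $F$ and, for each admissible $c$, a computable copy $F_c$ of $F$, such that:
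\begin{enumerate}
\item $\Iso(F,F_c)=\Deg\Sol(c)$ for every admissible $c$;
\item every computable copy of $F$ is computably isomorphic to some such $F_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in a computable copy of $\Qbar$, with its computable ordered subfield of real algebraic numbers, and we take positive square roots. A c.e.\ subfield is regarded as a computable field by enumerating it without repetition.

Let $p_0<p_1<\cdots$ be the primes congruent to $3$ modulo $4$, and set $K=\Q(\sqrt{p_0},\sqrt{p_1},\ldots)$. Identify $g\in 2^\omega$ with the automorphism $\sqrt{p_u}\mapsto(-1)^{g(x_u)}\sqrt{p_u}$ of $K$. Let $d_k$ be the product of those $p_u$ for which $x_u$ occurs in $\lambda_k$. Then $g(\sqrt{d_k})=(-1)^{\lambda_k(g)}\sqrt{d_k}$.

We choose primes $q_k$ and integers $a_k$ by recursion. Using Dirichlet's Theorem, find a prime $q_k\equiv1\pmod{4d_k}$ that divides none of the nonzero integers $a_j^2-d_j$ with $j<k$. By quadratic reciprocity, $d_k$ is a nonzero square modulo $q_k$. Find $a_k>d_k$ with $q_k\mid a_k^2-d_k$. Replacing $a_k$ by $a_k+q_k$ if necessary, we may assume that $q_k^2\nmid a_k^2-d_k$. For $\eps\in\F_2$, set
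$$b_{k,\eps}=a_k+(-1)^\eps\sqrt{d_k},\qquad\text{so that}\qquad g(b_{k,\eps})=b_{k,\eps+\lambda_k(g)}.$$

We claim that no nonempty product of distinct elements $b_{k,\eps}$ is a square in $K$. Choose a factor $b_{k,\eps}$ with $k$ as large as possible. The prime $q_k$ is unramified in $K$, so any extension $v$ of the $q_k$-adic valuation to $K$ has value group $\Z$. The algebraic integers $b_{k,0}$ and $b_{k,1}$ have product $a_k^2-d_k$. Thus one has value $1$ and the other has value $0$. After composing $v$ with an automorphism of $K$, we have $v(b_{k,\eps})=1$. All $b_{j,\delta}$ with $j<k$ have value $0$. The product therefore has value $1$, which proves the claim.

For $J\subseteq\omega\times\F_2$, let $K_J=K(\sqrt{b_{k,\eps}}:(k,\eps)\in J)$, and let $N=K_{\omega\times\F_2}$. By the claim and Kummer theory, the finite products of distinct elements $\sqrt{b_{k,\eps}}$ form a basis of $N$ over $K$. It follows that $\sqrt{b_{k,\eps}}\in K_J$ if and only if $(k,\eps)\in J$. It also follows that each $g$ extends to an automorphism $\hat g$ of $N$, computable from $g$, with
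$$\hat g\bigl(\sqrt{b_{k,\eps}}\bigr)=\sqrt{b_{k,\eps+\lambda_k(g)}}.$$

For any $c\in2^\omega$, define
$$F_c=K_{J(c)},\qquad\text{where}\quad J(c)=\{(k,\eps):\eps=c(k)\text{ or }k\in R\}.$$
Then $F_c=F_{c'}$ if and only if $c$ and $c'$ agree on all permanent equations, and $F_c$ is c.e.\ when $c$ is computable. Let $F$ be the field given by $c=0$.

Any embedding $f:F\to\Qbar$ restricts to some automorphism $g$ of $K$, and sends each generator $\sqrt{b_{k,\eps}}$ to $\pm\sqrt{b_{k,\eps+\lambda_k(g)}}$. Its image is therefore $F_{c'}$, where $c'(k)=\lambda_k(g)$. This image equals $F_c$ exactly when $g\in\Sol(c)$. So each isomorphism from $F$ onto $F_c$ computes a member of $\Sol(c)$, and each $g\in\Sol(c)$ computes the isomorphism $\hat g{\upharpoonright}F$. This proves (1).

For (2), recall that every computable algebraic extension of $\Q$ embeds computably into $\Qbar$ (see \cite{FS56} and \cite{R60}). The image of a computable copy of $F$ is a c.e.\ subfield, and we have just seen that it equals $F_{c'}$ for some $c'$ with $\Sol(c')\neq\emptyset$. Let $c(k)$ be the first $\eps$ for which $\sqrt{b_{k,\eps}}$ appears in this image. Then $c$ is total and computable, and it agrees with $c'$ on the permanent equations. So $c$ is admissible and the image is $F_c$.
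\end{proof}

\section{Realizing a Sequence of Trees}

\begin{theorem}\label{thm:realize}
Let $U_0,U_1,\ldots$ be a uniformly computable sequence of infinite, finitely branching trees. From its index we can compute an index of a computable algebraic field $F$ with the following properties.
\begin{enumerate}
\item For each $n$, some computable copy $E$ of $F$ has $\Iso(F,E)\subseteq\Deg[U_n]$.
\item For each computable copy $E$ of $F$, there is an $n$ with
$$\bigcap_{m\leq n}\Deg[U_m]\subseteq\Iso(F,E).$$
\end{enumerate}
In particular, $\Cat(F)=\bigcap_n\Deg[U_n]$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:field}, it suffices to build a linear system with the corresponding properties for the sets $\Deg\Sol(c)$. Applying Lemma \ref{lemma:trees}(1) to finite products of the given trees, fix uniformly c.e.\ trees $T_i\subseteq2^{<\omega}$ with
$$\Deg[T_i]=\bigcap_{m\leq i}\Deg[U_m].$$

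We first explain the idea. It is easy to make one right-hand side hard. Take a variable for each binary string, require its value to be the sum of the values at its two successors, and require the value $0$ off the tree. Any solution with value $1$ at the root then computes a path. A parity coding of this kind appears in \cite{T20}. The trouble is that other right-hand sides for these equations may be much harder than the tree.

We therefore add \emph{slack variables} to these equations, which can absorb errors. Each slack variable is the root of another copy of the coding, at a higher level, so that using it costs a path. We must then deal with two problems.

First, the higher copies have right-hand sides of their own. We control these with the overlapping tags of \cite[Theorem 4.1]{HKMS15}, here called \emph{pins}. They will make each admissible right-hand side computably solvable on all sufficiently high levels.

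Second, a solution might pass its error upwards forever and never produce a path. To prevent this from helping, we arrange that slack is available only at levels that guess correctly about the construction. Any infinite set of such levels will compute $\emptyset''$, and hence paths through all the trees. (Coding $\emptyset''$ into correct guesses is also used in \cite{CR24}.)

\medskip
\noindent\emph{The equations.}
There is a variable $x^{i,a}_\sigma$ for all $i,a\in\omega$ and $\sigma\in2^{<\omega}$. It has \emph{level} $i$ and belongs to \emph{block} $(i,a)$. The variable of this block indexed by the empty string is its \emph{root}, written $z^{i,a}$. We also list all the variables computably as $x_0,x_1,\ldots$. For each $\sigma$, block $(i,a)$ has
$$\text{a \emph{flow form} }\ x^{i,a}_\sigma+x^{i,a}_{\sigma0}+x^{i,a}_{\sigma1}
\qquad\text{and an \emph{exclusion form} }\ x^{i,a}_\sigma.$$
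List all these forms computably as $\beta_0,\beta_1,\ldots$, and let $i(k)$ be the level of the variables of $\beta_k$. Our system has three kinds of equations, numbered in some computable way.
\begin{itemize}
\item For each $k$, the \emph{main equation} $M_k$ has left-hand side
$$\beta_k+\sum_{i(k)<j\leq k}z^{j,k+1}.$$
It is retracted only if $\beta_k$ is the exclusion form for some $\sigma\in T_{i(k)}$, and then at the stage when $\sigma$ enters that tree.
\item For each $j$, the \emph{starting equation} $B_j$ has left-hand side $z^{j,0}$. It is never retracted.
\item For all $u$ and $t$, the \emph{pin} $P_{u,t}$ has left-hand side $x_u$. Its level is that of $x_u$. The rule for retracting it is given below.
\end{itemize}

For $f\in[T_i]$, let $\chi_f$ be the assignment to a block $(i,a)$ that gives $x^{i,a}_\sigma$ the value $1$ exactly when $\sigma\subset f$. It gives the root the value $1$, and it gives the value $0$ to every form $\beta_k$ of the block for which $M_k$ is permanent.

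Conversely, any assignment to the block with these two properties computes a path through $T_i$. Indeed, every string with value $1$ lies in $T_i$ and has an immediate successor with value $1$.

\medskip
\noindent\emph{Retracting the pins.}
List $(\omega\cup\{\infty\})^{<\omega}$ computably and without repetition as $\eta_0,\eta_1,\ldots$. We call $\eta_i$ the \emph{guess} of level $i$. Let $H_m$ be the finite set of equations
$$H_m=\{M_k,B_k:k\leq m\}\cup\{P_{u,t}:u\leq m,\ t\leq m+1\},$$
and write $R_s$ for the set of equations retracted at stages $\leq s$.

For each partial computable function $\varphi_e$ we keep a counter, starting with $\ell_e(0)=0$. Suppose that $\ell_e(s)=m$. We set $\ell_e(s+1)=m+1$ if $\varphi_{e,s}$ is defined and $\{0,1\}$-valued on $H_m$, and the equations in $H_m\setminus R_s$ have a common solution with right-hand side $\varphi_{e,s}$. Otherwise $\ell_e(s+1)=m$.

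A pin $P_{u,t}$ of level $i$ is retracted at a stage $s>t$ if, for every $e<|\eta_i|$,
$$\ell_e(s)=\eta_i(e)\ \text{ if }\eta_i(e)<\infty,\qquad\text{and}\qquad
\ell_e(s)>t\ \text{ if }\eta_i(e)=\infty.$$
By recursion on $s$, both the numbers $\ell_e(s)$ and the sets $R_s$ are uniformly computable. Setting $R=\bigcup_sR_s$ completes the construction.

\medskip
\noindent\emph{Verification.}
Let $\ell_e=\sup_s\ell_e(s)\in\omega\cup\{\infty\}$. Call level $i$ \emph{true} if $\eta_i$ is an initial segment of $(\ell_0,\ell_1,\ldots)$, and \emph{false} otherwise. There are infinitely many true levels.

\begin{lemma}\label{lemma:levels}
\begin{enumerate}
\item If $\varphi_e$ is admissible, then $\ell_e=\infty$. If $\ell_e=\infty$, then $\varphi_e$ is total.
\item Every pin of a true level is retracted.
\item For each false level $i$ there is a $t_i$ such that all pins $P_{u,t_i}$ of level $i$ are permanent. We can compute $t_i$ from $i$, an $e$ with $\eta_i(e)\neq\ell_e$, and the value $\ell_e$.
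\item Any oracle that enumerates an infinite set of true levels computes $\emptyset''$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $m$ and large $s$, the set $H_m\setminus R_s$ contains only permanent equations. So the counter of an admissible $\varphi_e$ cannot stay at $m$ forever. The second half of (1) holds because the sets $H_m$ exhaust the equations. For (2), the condition for retracting a given pin of a true level holds at all large stages.

For (3), if $\ell_e<\eta_i(e)$, take $t_i=\ell_e$. If $\ell_e>\eta_i(e)$, let $t_i$ be the least $s$ with $\ell_e(s)>\eta_i(e)$. In either case the condition on $e$ for retracting $P_{u,t_i}$ fails at every stage $s>t_i$.

For (4), the guesses of infinitely many true levels have unbounded lengths, so the oracle computes $e\mapsto\ell_e$. Let $\varphi_{r(a)}$ have the same domain as $\varphi_a$ and take only the value $0$, with $r$ computable. The zero function is admissible, so by (1), $\varphi_a$ is total if and only if $\ell_{r(a)}=\infty$.
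\end{proof}

The next lemma gives property (1) of the theorem.

\begin{lemma}\label{lemma:lower}
For each $n$ there is an admissible $c$ with $\Deg\Sol(c)\subseteq\Deg[U_n]$.
\end{lemma}

\begin{proof}
Fix a true level $j\geq n$. Let $c$ be $1$ on $B_j$ and $0$ on all other equations. To see that $c$ is admissible, take $f\in[T_j]$, put $\chi_f$ on block $(j,0)$, and put $0$ everywhere else. This is a solution, because $z^{j,0}$ is never used as a slack variable and level $j$ has no permanent pins.

Now let $g\in\Sol(c)$, and consider the set
$$\Lambda=\{i:\exists a\ g(z^{i,a})=1\}.$$
It is c.e.\ in $g$ and contains $j$. Every variable of a false level has a permanent pin, and so has value $0$. Thus $\Lambda$ consists of true levels. If $\Lambda$ is infinite, then $g$ computes $\emptyset''$, which computes a path through $U_n$.

If $\Lambda$ is finite, let $i$ be its greatest element, and fix $a$ with $g(z^{i,a})=1$. All roots of levels above $i$ have value $0$. Hence $\beta_k(g)=0$ whenever $i(k)=i$ and $M_k$ is permanent. The restriction of $g$ to block $(i,a)$ therefore computes a path through $T_i$. Since $i\geq n$, it computes a path through $U_n$.
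\end{proof}

For property (2), we begin by showing that the pins do their job.

\begin{lemma}\label{lemma:pin}
Let $c$ be admissible. There are a number $j_0$ and a computable assignment $y$ to the variables of levels $\geq j_0$ that satisfies, with right-hand side $c$, every permanent equation involving only those variables.
\end{lemma}

\begin{proof}
Write $c=\varphi_e$, so that $\ell_e=\infty$. For each $m$, let $s_m$ be the last stage with $\ell_e(s_m)=m$, and choose a solution $g_m$ of $H_m\setminus R_{s_m}$ with right-hand side $c$. Each permanent equation is satisfied by $g_m$ for all large $m$. So it is enough to show that the $g_m$ converge pointwise to a computable limit on all sufficiently high levels.

Fix the finite string $\theta=(\ell_0,\ldots,\ell_e)$. Let $j_0$ exceed the finitely many levels whose guesses are proper initial segments of $\theta$. Suppose that $x_u$ has level $i\geq j_0$. Then $\eta_i$ either disagrees with $\theta$ or extends it, and we can tell which.

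If $\eta_i$ disagrees with $\theta$, we can compute $t_i$ by Lemma \ref{lemma:levels}(3). The pin $P_{u,t_i}$ is permanent, so $g_m(x_u)=c(P_{u,t_i})$ for all large $m$. Let $y(x_u)$ be this value.

If $\eta_i$ extends $\theta$, then $\eta_i(e)=\infty$. Let $m\geq u$. The pins $P_{u,m}$ and $P_{u,m+1}$ both lie in $H_m$. Neither lies in $R_{s_m}$, because $\ell_e(s)\leq m$ for $s\leq s_m$. Therefore
$$c(P_{u,m})=g_m(x_u)=c(P_{u,m+1}).$$
By induction, $g_m(x_u)=c(P_{u,u})$ for all $m\geq u$. Let $y(x_u)$ be this value.
\end{proof}

\begin{lemma}\label{lemma:upper}
For each admissible $c$ there is a $j$ with $\Deg[T_j]\subseteq\Deg\Sol(c)$.
\end{lemma}

\begin{proof}
Take $j_0$ and $y$ from Lemma \ref{lemma:pin}, and fix a true level $j\geq j_0$ and some $g^*\in\Sol(c)$. Given $f\in[T_j]$, we define an assignment $g$ as follows.
\begin{itemize}
\item On levels above $j$, let $g=y$.
\item On each false level $i<j$, let $g=g^*$. This is computable, since $g^*(x_u)=c(P_{u,t_i})$ there and only finitely many numbers $t_i$ are needed.
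\item On the true levels below $j$, let $g$ agree with $g^*$ on the finitely many variables that occur in some $M_k$ or $B_k$ with $k<j$. Let $g$ be $0$ on the other variables of these levels.
\item On each block $(j,k+1)$ with $i(k)<j\leq k$, let $g=y+\eps_k\chi_f$, where $\eps_k\in\F_2$ is chosen so that $M_k$ holds with right-hand side $c(M_k)$. We can compute $\eps_k$, because $z^{j,k+1}$ occurs in $M_k$ and is its only variable of level $j$.
\item On the remaining blocks of level $j$, including $(j,0)$, let $g=y$.
\end{itemize}
Then $g\leq_Tf$. We check that $g$ satisfies each permanent equation.

A permanent pin has a false level, hence a level different from $j$, and there $g$ agrees with $y$ or with $g^*$. The equation $B_i$ holds because $g(z^{i,0})$ equals $g^*(z^{i,0})$ for $i<j$ and equals $y(z^{i,0})$ for $i\geq j$.

For a permanent $M_k$ there are four cases. If $i(k)>j$, then $g$ agrees with $y$ on all its variables. If $i(k)=j$, then $g$ agrees with $y$ on its slack variables, and differs from $y$ by a multiple of $\chi_f$ on the block of $\beta_k$. Since $\beta_k(\chi_f)=0$, the equation still holds. If $i(k)<j\leq k$, it holds by the choice of $\eps_k$. Finally, if $i(k)<j$ and $k<j$, then all its variables have levels below $j$, and $g$ agrees with $g^*$ on them.
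\end{proof}

Lemma \ref{lemma:upper} gives property (2), and Theorem \ref{thm:realize} is proved.
\end{proof}

Combining the theorem with Lemma \ref{lemma:embed} gives the form that we will use most often.

\begin{corollary}\label{cor:uniform}
From a uniformly $\Sigma^0_3$ sequence of classes $\cP_0,\cP_1,\ldots$ we can compute an index of a computable algebraic field $F$ with
$$\Cat(F)=\PA\cup\bigcap_n\Deg\cP_n.$$
If the sequence is constant, then $\Cat(F)=\Iso(F,E)$ for some computable copy $E$ of $F$.
\end{corollary}

\section{Classification of the Spectra}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For a set $S$ of Turing degrees, the following are equivalent.
\begin{enumerate}
\item $S$ is the categoricity spectrum of a computable algebraic field.
\item $S$ is the categoricity spectrum of a computable field of finite transcendence degree over its prime subfield.
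\item $S$ is the categoricity spectrum of a computable structure, and $\PA\subseteq S$.
\item $S=\bigcap_n\Deg\cP_n$ for some uniformly $\Sigma^0_3$ sequence of classes $\cP_n$, and $\PA\subseteq S$.
\item $S=\bigcap_n\Deg[U_n]$ for some uniformly computable sequence of infinite, finitely branching trees $U_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, $(2)\Rightarrow(3)$ is Lemma \ref{lemma:miller}, $(4)\Rightarrow(5)$ follows from Lemma \ref{lemma:embed}, and $(5)\Rightarrow(1)$ is Theorem \ref{thm:realize}.

For $(3)\Rightarrow(4)$, let $S=\Cat(\A)$. Write $C_e$ for the structure in the language of $\A$, if any, whose atomic diagram is decided by $\varphi_e$. Let $\psi(e,X)$ say that $C_e$ exists and that $X$ computes an isomorphism from $\A$ onto it. This is a $\Sigma^0_3$ formula.

By Proposition \ref{prop:JS}, there is a set $D$ with $\deg(D)\in S$ and $D'\equiv_T\emptyset''$. Then $C_e\cong\A$ if and only if $\psi(e,D)$. So $\{e:C_e\cong\A\}$ is $\Sigma^0_3(D)$, that is, $\Sigma^0_4$. Fix a $\Pi^0_3$ formula $\pi$ such that $C_e\cong\A$ if and only if $\exists w\,\pi(e,w)$, and set
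$$\cP_{\langle e,w\rangle}=\{X:\neg\pi(e,w)\text{ or }\psi(e,X)\}.$$
These classes are uniformly $\Sigma^0_3$. If $\pi(e,w)$ holds, then $\Deg\cP_{\langle e,w\rangle}=\Iso(\A,C_e)$. Otherwise $\Deg\cP_{\langle e,w\rangle}$ contains all degrees. The intersection of these sets is therefore $S$.
\end{proof}

Every member of $\PA$ lies above $\bfz'$, so the condition $\PA\subseteq S$ is automatic for an upward closed set containing $\bfz'$.

\begin{corollary}\label{cor:delta2}
Every $\Delta^0_2$-categorical computable structure has the same categoricity spectrum as some computable algebraic field. The spectra of such structures are exactly the sets $\bigcap_n\Deg\cP_n$ that contain $\bfz'$, where the $\cP_n$ are uniformly $\Sigma^0_3$.
\end{corollary}

\begin{corollary}\label{cor:degrees}
A degree $\bfd$ is the degree of categoricity of a computable algebraic field if and only if $\bfd\leq\bfz'$. Each such degree is the strong degree of categoricity of a computable algebraic field.
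\end{corollary}

\begin{proof}
A degree of categoricity of an algebraic field lies below every member of $\PA$, hence below $\bfz'$. Conversely, if $D$ is $\Delta^0_2$, then $\{D\}$ is a $\Pi^0_2$ class. Apply Corollary \ref{cor:uniform} with $\cP_n=\{D\}$ for all $n$.
\end{proof}

Condition (4) is easy to check in practice. For example, each of the following sets is the categoricity spectrum of an algebraic field.
\begin{itemize}
\item The set $\PA$ itself. Thus a single field attains Miller's upper bound.
\item The PA degrees, the degrees computing a diagonally noncomputable function, and the degrees computing a Martin-L\"of random set. Each comes from one $\Sigma^0_3$ class and contains $\bfz'$.
\item The degrees computing a $2$-random set. The $2$-random sets form a $\Sigma^0_3$ class that contains a nonempty $\Pi^0_1(\emptyset')$ class. The resulting field is categorical for almost every oracle, but is not $\Delta^0_2$-categorical.
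\item The union, and also the intersection, of the cones above the members of any uniformly $\Delta^0_2$ sequence of sets.
\end{itemize}

Bazhenov, Kalimullin, and Yamaleev \cite{BKY18} asked whether a structure can have a degree of categoricity that is not witnessed by any finite set of its copies. Turetsky \cite{T20} built such a structure. Property (2) of Theorem \ref{thm:realize} shows that this happens among algebraic fields as well.

\begin{proposition}
There is a computable algebraic field with degree of categoricity $\bfz'$ such that, for any finitely many computable copies, a single low degree computes isomorphisms among them all.
\end{proposition}

\begin{proof}
Using $\emptyset'$, we build sets $G_0,G_1,\ldots$ by finite extensions. At each step their current initial segments $\gamma_l$ all have the same length. At step $\langle k,x\rangle$, ask whether some $\gamma_k\cat\tau$ lies in the $x$-th c.e.\ set of strings. If so, append one such $\tau$ to every $\gamma_l$. Then append the bit $\emptyset'(x)$ to $\gamma_k$, and the opposite bit to every other $\gamma_l$.

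Each $G_k$ is $1$-generic and $\Delta^0_2$, hence low. For $k\neq l$, the sets $G_k$ and $G_l$ differ exactly at the final bits of the steps $\langle k,x\rangle$ and $\langle l,x\rangle$. These steps occur in a known order, so $G_k\oplus G_l$ computes $\emptyset'$.

Let $\cP_n=\{G_k:k\geq n\}$, and apply Lemma \ref{lemma:embed} and Theorem \ref{thm:realize}. The spectrum of the resulting field consists of the degrees that compute infinitely many $G_k$, and so is the cone above $\bfz'$. Given finitely many copies, property (2) shows that every $G_k$ with $k$ sufficiently large computes isomorphisms onto all of them.
\end{proof}

\section{Complexity of Categoricity Properties}

In this section $C_e$ is the field, if any, whose atomic diagram is decided by $\varphi_e$. By \cite[Proposition 5.1]{HKMS15}, the statements ``$C_e$ is an algebraic field'' and ``$C_e$ and $C_i$ are isomorphic algebraic fields'' are $\Pi^0_2$. Hence the statement ``$C_e$ is an algebraic field and $\deg(X)\in\Cat(C_e)$'' is $\Pi^0_4$ in $e$ and $X$. The case $D=\emptyset$ of the next theorem is \cite[Theorem 5.4]{HKMS15}.

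\begin{theorem}\label{thm:pi4}
Let $D$ be a $\Delta^0_2$ set of degree $\bfd$. The index set of the $\bfd$-computably categorical algebraic fields is $\Pi^0_4(D)$-complete. In particular, $\Delta^0_2$-categoricity of algebraic fields is $\Pi^0_5$-complete.
\end{theorem}

\begin{proof}
Only hardness remains. Let $A=\{a:\forall n\,\psi(a,n,D)\}$, where $\psi$ is $\Sigma^0_3$. Given $a$, apply Corollary \ref{cor:uniform} to the classes
$$\cP_n=\{X:X=D\text{ and }\psi(a,n,X)\}.$$
If $a\in A$, the resulting spectrum is the cone above $\bfd$. If $a\notin A$, it is $\PA$, which does not contain $\bfd$.
\end{proof}

Csima, Franklin, and Shore \cite{CFS13} proved that having a degree of categoricity is $\Pi^1_1$-complete for arbitrary computable structures. One might expect a drop for algebraic fields, all of which are $\bfz''$-computably categorical. There is none.

\begin{theorem}\label{thm:pi11}
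Each of the following sets is $\Pi^1_1$-complete.
\begin{enumerate}
\item The index set of the algebraic fields that have a degree of categoricity.
\item The index set of the algebraic fields with degree of categoricity $\bfz'$.
\item The set of pairs of indices of algebraic fields with the same categoricity spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership in the spectrum is arithmetical, so (2) and (3) are $\Pi^1_1$. So is (1), since by Corollary \ref{cor:degrees} a least element can be named by a $\Delta^0_2$ index.

For hardness, let $W_0,W_1,\ldots$ list the c.e.\ sets of pairs of strings from $\omega^{<\omega}$. Using $\emptyset'$, define $h_0,h_1:\omega^{<\omega}\to\omega^{<\omega}$ as follows. Both fix the empty string. The pair $(h_0(\sigma\cat n),h_1(\sigma\cat n))$ is a coordinatewise extension of $(h_0(\sigma)\cat n,h_1(\sigma)\cat n)$ lying in $W_{|\sigma|}$, if there is one. Otherwise it is that pair itself.

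For every $f\in\omega^\omega$, the resulting pair of functions $(h_0(f),h_1(f))$ is $1$-generic. Hence both are noncomputable, and they form a minimal pair. To recall the reason, suppose that $\Phi_a^{h_0(f)}=\Phi_b^{h_1(f)}$ is total. By genericity, some pair of initial segments has no pair of extensions on which these two functionals disagree. We can then compute the common value by searching for any convergent computation of $\Phi_a$ above the first initial segment.

Given a computable tree $U\subseteq\omega^{<\omega}$, let $U^\eps$ be the tree of initial segments of members of $h_\eps(U)$, for $\eps=0,1$. The entry following $h_\eps(\sigma)$ determines the next entry of $\sigma$. Therefore $U^\eps$ is $\bfz'$-computable, uniformly in $U$, and $[U^\eps]=\{h_\eps(f):f\in[U]\}$. Apply Corollary \ref{cor:uniform} to the single $\Sigma^0_3$ class
$$\cP=\{\emptyset'\}\cup\{X:X\text{ computes a path through }U^0\text{ or }U^1\}.$$
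If $U$ is well-founded, the spectrum of the resulting field is the cone above $\bfz'$. Otherwise the spectrum contains a minimal pair and omits $\bfz$, so it has no least element. This reduces well-foundedness to (1) and to (2). Pairing the field with a fixed algebraic field of degree of categoricity $\bfz'$ reduces it to (3).
\end{proof}

\section{Conclusions and Questions}

Theorem \ref{thm:main} turns questions about which categoricity spectra occur for algebraic fields into questions about $\Sigma^0_3$ classes. Very little algebra is needed to realize them all. Every field we built is totally real and is obtained from $\Q$ by adjoining square roots in two rounds.

Our theorem classifies the spectra. It does not give an algebraic test for the computable categoricity of an individual field, which was the stated goal of \cite{HKMS15}, and we have not addressed the question about finite computable dimension raised there. That paper suggests expressibility by a computable infinitary formula as a measure of whether a criterion is structural. By that measure, Theorem \ref{thm:pi11} rules out any structural criterion for an algebraic field to have a degree of categoricity, since such a formula would define a hyperarithmetical index set.

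Our construction depends on retracting equations, so the fields it produces need not have splitting algorithms. When an algebraic field does have one, its spectrum contains all PA degrees \cite{M09}, and computable categoricity becomes a $\Sigma^0_3$ property \cite{MS15}. Hence Corollary \ref{cor:uniform} has no uniform analogue for these fields with the PA degrees in place of $\PA$. Which spectra do they have?

Finally, by \cite{MPSS18}, classifying the spectra of fields of infinite transcendence degree amounts to classifying those of all computable structures. Theorem \ref{thm:main} does this for the spectra that contain $\PA$. We do not know a description of the others.

\end{document}
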